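\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The flat limits of the solitons of Yang-Mills-Higgs fields
in 2+1 dimensional anti-de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
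\maketitle

\begin{abstract}
Single solitons of the Yang-Mills-Higgs-Bogomolny equation in a part of the 2+1 dimensional anti-de Sitter space-time are known to tend to Minkowski solitons when the curvature $-1/\rho^2$ tends to zero. For the group $SU(N)$ and constant spectral parameters, we determine all the smooth limits of solitons. The limits of solitons of degree at most $d$ are exactly the Minkowski solitons of degree at most $d$. If the degree may grow, every smooth solution in the Minkowski space-time is a limit, with an error of the optimal order $\rho^{-2}$. In both cases the approximating solitons can be chosen smooth and localized on the whole anti-de Sitter space-time.
\end{abstract}

\section{Introduction}\label{sec1}

The Yang-Mills-Higgs-Bogomolny equation $D\Phi=*F$ has a Lax pair in the 2+1 dimensional Minkowski and anti-de Sitter space-times \cite{Ward88,Ward99}. In the Minkowski case, Dai and Terng \cite{DT} constructed all the solitons of finite energy, with arbitrary spectral parameters and multiplicities. In the anti-de Sitter case, solitons and multi-solitons were obtained in \cite{Ward99,Z1,Io}.

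Zhou \cite{Z2} asked whether the solitons for curvature $-1/\rho^2$ become Minkowski solitons as $\rho\to+\infty$. He showed, on one half of the hyperboloid, that the Lax pair, the Darboux matrix and the single $SU(2)$ solitons have the expected limits. For monopoles in hyperbolic space the corresponding conjecture of Atiyah was proved by Jarvis and Norbury \cite{JN}.

Here we find the whole set of smooth limits in the Lorentzian problem, for $SU(N)$ with any $N\ge2$. As in Section~4 of \cite{Z2}, solitons have constant spectral parameters. The degree of a soliton counts its Darboux factors of rank one. The answer has two parts.

\begin{enumerate}
\item[(I)] \emph{For every $d$, the limits of solitons of degree at most $d$ are exactly the Minkowski solitons of degree at most $d$} (Theorems~\ref{th1} and \ref{th2}). Every Minkowski soliton, whatever its multiplicities, lies in a family which is analytic in $1/\rho$ and consists of localized solitons on the whole hyperboloid. For rational data the convergence is uniform in space.
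\item[(II)] \emph{Without a bound on the degree, the limits of solitons are all the smooth solutions in the Minkowski space-time} (Theorem~\ref{th3}). No decay, smallness or analyticity is assumed. The error is $O(\rho^{-2})$ on compact sets, with all derivatives. In the standard global coordinates this order is optimal for every solution with $F\not\equiv0$.
\end{enumerate}

Thus Zhou's question has a positive answer for bounded degree and a negative answer in general. The proof of (II) also shows that localized Minkowski solitons are dense among all smooth Minkowski solutions (Corollary~\ref{cor}). We have not found these statements in the literature. The closest analogue of (II) known to us is Donaldson's Runge theorem for instantons \cite{Don}, which concerns an elliptic equation and a fixed metric.

The description of solutions by a positive matrix on the real twistor space is taken from \cite{Mason,DTU}. We also use a loop group factorization \cite{PS} and a theorem of Bohr and Paternain \cite{BP}, which extends work of Eskin and Ralston \cite{ER}. These two results are stated where they are needed.

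In Section~\ref{sec2} the equation and its Lax pair are written in global coordinates. In Section~\ref{sec3} a regular wave function is constructed for any Minkowski solution. Part (I) is proved in Section~\ref{sec4} and part (II) in Section~\ref{sec5}. Section~\ref{sec6} gives examples for $SU(2)$, one of which shows that the order $\rho^{-1}$ in (I) cannot be improved in general.

\section{The equations and their Lax pairs in global coordinates}\label{sec2}

Let $p=(t,z)\in\R\times\C=\R^3$ and $z=x+iy=re^{i\varphi}$. For $\ep\in\R$ put
\[
 R=(1+\ep^2r^2)^{1/2},\qquad a=Re^{i\ep t},
\]
and let $\cM_\ep$ be $\R^3$ with the metric
\begin{equation}\label{metric}
 g_\ep=-R^2dt^2+R^{-2}dr^2+r^2d\varphi^2 .
\end{equation}
Then $\cM_0$ is the Minkowski space-time. For $\ep=1/\rho>0$, the map $x_1+ix_2=\rho a$, $x_3+ix_4=z$ makes $\cM_\ep$ the universal covering of the hyperboloid
\[
 \AdS_\rho=\{x_1^2+x_2^2-x_3^2-x_4^2=\rho^2\}\subset\R^{2,2}.
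\]
Fields on $\AdS_\rho$ are fields on $\cM_\ep$ with period $2\pi\rho$ in $t$. All limits and rates refer to the coordinates $(t,z)$.

We use the frame $T,Z,\bar Z$, where
\[
 T=\partial_t-\ep\,\partial_\varphi,\qquad
 Z=a\,\partial_z+\frac{i\ep\bar z}{2\bar a}\,\partial_t .
\]
It is the left invariant frame of $\AdS_\rho\cong SU(1,1)$. Its only nonzero scalar products are $g_\ep(T,T)=-1$ and $g_\ep(Z,\bar Z)=1/2$. From
\begin{equation}\label{action}
 Ta=i\ep a,\quad Tz=-i\ep z,\quad Zz=a,\quad Z\bar a=\ep^2\bar z,\quad Za=Z\bar z=0
\end{equation}
we get $[T,Z]=2i\ep Z$ and $[Z,\bar Z]=-i\ep T$.

Let $A$ be a gauge potential with curvature $F$ and let $\Phi$ be a Higgs field, both smooth and $su(N)$-valued. We orient $\R^3$ so that $D\Phi=*F$ reads
\begin{equation}\label{bog}
 D_T\Phi=-2iF(Z,\bar Z),\qquad D_Z\Phi=iF(T,Z).
\end{equation}
The other orientation corresponds to $\Phi\to-\Phi$. For $\ep=0$, (\ref{bog}) is
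\begin{equation}\label{bog0}
 D_t\Phi=F_{xy},\qquad D_x\Phi=F_{ty},\qquad D_y\Phi=-F_{tx}.
\end{equation}

Put $L_1=T-2i\la Z$ and $L_2=\la T+2i\bar Z$. The Lax pair is
\begin{equation}\label{lax}
\begin{aligned}
 \nabla_1\psi&\equiv(L_1+A_T+i\Phi-2i\la A_Z)\psi=0,\\
 \nabla_2\psi&\equiv(L_2+\la(A_T-i\Phi)+2iA_{\bar Z})\psi=0 .
\end{aligned}
\end{equation}
Indeed $[L_1,L_2]=-2i\ep(\la L_1+L_2)$, and therefore
\begin{multline}\label{comm}
 [\nabla_1,\nabla_2]+2i\ep(\la\nabla_1+\nabla_2)
 =2\big(D_{\bar Z}\Phi+iF(T,\bar Z)\big)\\
 -2i\la\big(D_T\Phi+2iF(Z,\bar Z)\big)-2\la^2\big(D_Z\Phi-iF(T,Z)\big).
\end{multline}

Let $\DD=\{|\la|<1\}$ and $S^1=\partial\DD$. For $|\la|\le1$ define
\begin{equation}\label{eta}
\begin{gathered}
 m=\bar a+\ep\bar z\la,\qquad n=z+2i\la R\,\frac{\sin\ep t}{\ep}-\bar z\la^2,\\
 \eta=\frac nm,\qquad w=\la+\ep\eta=\frac{a\la+\ep z}{\bar a+\ep\bar z\la}.
\end{gathered}
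\end{equation}
Here $m\ne0$ and $|m|\ge R(1-|\la|)$. These functions are real analytic in $(\ep,p)\in\R^4$, and $\eta=z+2it\la-\bar z\la^2$ when $\ep=0$. The map $\la\mapsto w$ is an automorphism of the disc. By (\ref{action}),
\begin{equation}\label{deta}
 (T\eta,\ Z\eta,\ \bar Z\eta)=m^{-2}(2i\la,\ 1,\ -\la^2),
\end{equation}
so $L_1\eta=L_2\eta=0$.

\begin{remark}
For $\rho=1$, (\ref{lax}) is Ward's Lax pair \cite{Ward99} written in another frame. The variables $\la$ and $w$ are Cayley transforms of his $\zeta$ and $\omega$.
\end{remark}

A \emph{wave function} is a smooth invertible matrix solution of (\ref{lax}) on $\R^3\times S^1$. A smooth function of $(p,\la)$ with $\la\in S^1$ is called \emph{holomorphic in $\la$} if its negative Fourier coefficients vanish. It is then extended to the closed disc. A wave function is \emph{regular} if it is holomorphic in $\la$ and has determinant $1$.

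A solution of (\ref{bog}) is a \emph{soliton of degree $d$} if it has a wave function $\psi$ which is holomorphic in $\la$, is unitary on $S^1$, and satisfies
\begin{equation}\label{blaschke}
 \det\psi=B(\la)=\prod_{j=1}^d\beta_j(\la),\qquad
 \beta_j(\la)=\frac{1-\bar\la_j}{1-\la_j}\cdot\frac{\la-\la_j}{1-\bar\la_j\la}.
\end{equation}
The constants $\la_j\in\DD$ are the \emph{spectral parameters}. They need not be distinct, and $d$ need not be minimal. After multiplying $\psi$ by a scalar function of $\la$, this definition covers the successive unitary Darboux transformations of the trivial solution with constant parameters \cite{Z1,Z2} and the solitons with multiple poles of \cite{DT}. It imposes no decay. A solution on $\AdS_\rho$ is \emph{localized} if $(1+r^2)|\Phi|$ is bounded.

A gauge transformation $u:\R^3\to SU(N)$ sends $\psi$ to $u\psi$. On $|t|\le\rho$ it coincides with a gauge transformation of $\AdS_\rho$, namely
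\begin{equation}\label{periodic}
 u(\vartheta(t),z),\qquad \vartheta\ \text{smooth and $2\pi\rho$-periodic},\quad
 \vartheta(t)=t\ \text{ for }|t|\le\rho .
\end{equation}
Hence being a limit of solitons on $\AdS_\rho$ is a gauge invariant property.

The following three lemmas are standard tools.

\begin{lemma}\label{dress}
Let $\psi:\R^3\times S^1\to GL(N,\C)$ be smooth, with $\det\psi$ independent of $p$. Suppose that $L_j(\psi^*\psi)=0$ and that $C_j=-(L_j\psi)\psi^{-1}$ is holomorphic in $\la$, for $j=1,2$. Then $\psi$ is a wave function of a unique solution of (\ref{bog}), which is given by
\begin{equation}\label{read}
 C_1=A_T+i\Phi-2i\la A_Z .
\end{equation}
\end{lemma}

\begin{proof}
On $S^1$ we have $\bar L_1=\bar\la L_2$, so $L_1(\psi^*\psi)=0$ gives $C_1=-\la C_2^*$. Hence $C_1$ contains only the powers $\la^0$ and $\la^1$. Then (\ref{read}), with $A_{\bar Z}=-A_Z^*$, defines a unique $u(N)$-valued pair $(A,\Phi)$. It is traceless since $\tr C_1=0$. The relation $C_2=-\la C_1^*$ is the second equation of (\ref{lax}). The right side of (\ref{comm}) annihilates $\psi$ for all $\la\in S^1$, which gives (\ref{bog}).
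\end{proof}

By \cite[Theorem 8.1.1]{PS}, multiplication is a diffeomorphism
\[
 \Omega U(N)\times L^+GL(N,\C)\to LGL(N,\C).
\]
Here all loops are smooth, those in $\Omega U(N)$ are unitary and equal to $I$ at $\la=1$, and those in $L^+GL(N,\C)$ extend holomorphically and invertibly to the disc. Apply this to $H^{1/2}$, where $H$ is positive definite and $\det H=1$. The determinant of the second factor has no zeros in the disc and has modulus $1$ on $S^1$, so it is constant. We obtain the following.

\begin{lemma}\label{factor}
Let $H(p,\la)$, $\la\in S^1$, be smooth and positive definite with $\det H=1$, where $p$ is any finite dimensional parameter. There is a unique smooth $\Psi$, holomorphic in $\la$, such that
\[
 \Psi^*\Psi=H,\qquad \det\Psi=1,\qquad \Psi(p,1)=H(p,1)^{1/2}.
\]
It depends continuously on $H$ in $C^\infty_\loc$. Without the last condition, $\Psi$ is unique up to a left factor $u(p)\in SU(N)$.
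\end{lemma}

In particular, if $p\in\R^3$ and $L_1H=L_2H=0$, then by Lemma~\ref{dress} $\Psi$ is a regular wave function of a solution.

\begin{lemma}\label{elem}
Let $\cR$ be an algebra of continuous complex functions on a compact space. Suppose it contains the constants, and contains $1/f$ whenever $f\in\cR$ and $\sup|f-1|<1$. Let $M$ be joined to $I$ by a path in $SL(N,\cR)$ which is continuous for the supremum norm. Then $M$ is a finite product of elementary matrices $I+fE_{jk}$, with $j\ne k$ and $f\in\cR$.
\end{lemma}

\begin{proof}
By subdividing the path we may assume that $M$ is close to $I$. Gaussian elimination then has pivots close to $1$. It reduces $M$ to a diagonal matrix, which is a product of blocks $\diag(f,f^{-1})$. Such a block equals $W(f)W(-1)$, where $W(f)=(I+fE_{12})(I-f^{-1}E_{21})(I+fE_{12})$.
\end{proof}

Approximating the entries $f$ of the elementary factors gives approximations of $M$ whose determinant is exactly $1$.

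\section{Regular wave functions in the Minkowski space-time}\label{sec3}

In this section $\ep=0$. For $\la\in S^1$ we have $\eta=2i\la\big(t+\im(z\bar\la)\big)$.

\begin{lemma}\label{regular}
Every smooth solution on $\cM_0$ has a regular wave function $\Psi$ with
\begin{equation}\label{h}
 \Psi^*\Psi=h\big(\la,\ t+\im(z\bar\la)\big),\qquad \la\in S^1,
\end{equation}
where $h$ is smooth and positive definite on $S^1\times\R$ and $\det h=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: solutions on discs.} Eliminating $D_t$ from (\ref{lax}) gives, at $t=0$,
\begin{equation}\label{transport}
 (X+\la A_z+\bar\la A_{\bar z}-\Phi)\Psi=0,\qquad X=\la\partial_z+\bar\la\partial_{\bar z}.
\end{equation}
Here $X$ is the geodesic vector field of the plane. We use \cite[Theorem 1.3]{BP} for the disc $\Delta_k=\{|z|\le k\}$, which is a simple surface. In this case the theorem says:

\begin{quote}
If $\mathbb A$ is a smooth matrix function on $\Delta_k\times S^1$ whose Fourier coefficients of order less than $-1$ vanish, then $(X+\mathbb A)\Psi_k=0$ has a smooth invertible solution with $\Psi_k$ and $\Psi_k^{-1}$ holomorphic in $\la$.
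\end{quote}

The coefficient in (\ref{transport}) is traceless, so $X\det\Psi_k=0$. Dividing the first column by the determinant, we arrange that $\det\Psi_k=1$.

\emph{Step 2: polynomial approximation.} Let $\cR_k$ be the algebra of smooth functions $f$ on $\Delta_k\times S^1$ which are holomorphic in $\la$ and satisfy $Xf=0$. By the maximum principle it satisfies the hypothesis of Lemma~\ref{elem}. We claim that polynomials in $\la$ and $\eta=z-\bar z\la^2$ are $C^\infty$-dense in $\cR_k$.

The rotations $(z,\la)\mapsto(e^{i\alpha}z,e^{i\alpha}\la)$ preserve $\cR_k$, and the Fourier series in $\alpha$ converges in $C^\infty$. So we may assume $f(e^{i\alpha}z,e^{i\alpha}\la)=e^{il\alpha}f(z,\la)$. Since $\partial_xf(z,1)=0$, we get $f=\la^lf_0(\im(z\bar\la))$ for a function $f_0$ on $[-k,k]$. Take $z=ik$ and $\la=e^{i\theta}$. The function $f_0(k\cos\theta)$ is even and has no Fourier coefficients of order less than $-l$. Thus $f_0=0$ if $l<0$, and otherwise $f_0$ is a polynomial of degree at most $l$. As $\im(z\bar\la)=\eta/(2i\la)$, the claim follows.

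\emph{Step 3: a solution on the plane.} The matrix $M=\Psi_{k+1}^{-1}\Psi_k$ lies in $SL(N,\cR_k)$. The paths $M(\tau z,\la)$ and $M(0,\tau\la)$, $0\le\tau\le1$, join it to a constant matrix and hence to $I$. By Lemma~\ref{elem} and Step 2, $M$ is a $C^\infty$ limit of matrices in $SL(N,\C[\la,\eta])$. Multiplying $\Psi_{k+1}$ on the right by such a matrix, we obtain inductively
\[
 \|\Psi_{k+1}-\Psi_k\|_{C^k(\Delta_k\times S^1)}\le2^{-k}.
\]
The limit $\Psi_\infty$ solves (\ref{transport}) on $\C\times S^1$, is holomorphic in $\la$, and has determinant $1$.

\emph{Step 4: dependence on $t$.} The coefficient in (\ref{transport}) is anti-Hermitian, so $X(\Psi_\infty^*\Psi_\infty)=0$. Hence $\Psi_\infty^*\Psi_\infty=h(\la,\im(z\bar\la))$, where $h(\la,s)=(\Psi_\infty^*\Psi_\infty)(is\la,\la)$.

Define $\Psi$ by (\ref{h}) and Lemma~\ref{factor}. It is a regular wave function of some solution $(A',\Phi')$. By the uniqueness in Lemma~\ref{factor}, after a gauge transformation we have $\Psi=\Psi_\infty$ at $t=0$. Then (\ref{transport}) shows that $(A'_x,A'_y,\Phi')=(A_x,A_y,\Phi)$ at $t=0$.

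Bring both solutions to the gauge $A_t=0$ by transformations equal to $I$ at $t=0$. In this gauge (\ref{bog0}) is the semilinear symmetric hyperbolic system
\[
 \partial_t\Phi=F_{xy},\qquad \partial_tA_y=D_x\Phi,\qquad \partial_tA_x=-D_y\Phi .
\]
The energy inequality in truncated light cones shows that two smooth solutions with the same data coincide. So $(A',\Phi')$ is gauge equivalent to $(A,\Phi)$. A gauge transformation does not change $\Psi^*\Psi$, and the lemma follows.
\end{proof}

\section{Darboux transformations and limits with bounded degree}\label{sec4}

Fix $B$ as in (\ref{blaschke}). By \emph{Darboux data} we mean a holomorphic $N\times N$ matrix function $K(\la,\eta)$ on $\DD\times\C$ with $\det K=B(\la)$. We first associate a Darboux matrix to $K$. Its rank one factors need not depend smoothly on the point, so we use a formula for their product. This is the Grassmannian description of loops \cite{PS}.

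Let $\cA$ be the algebra of holomorphic functions on $\DD$ modulo $B$. It has dimension $d$, and the class $[f]\in\cA$ consists of finitely many derivatives of $f$ at the points $\la_j$. The class of $K(\la,f(\la))$ depends only on $c=[f]$, and depends on it holomorphically. Denote it by $K(c)$, and put
\[
 V(c)=\cA^NK(c)\subset\cA^N,
\]
where vectors are rows. Let $\cH$ be the Hardy space $H^2$ of row vectors on $\DD$, with the normalized measure on $S^1$. We identify $\cA^N=\cH/B\cH$ with the orthogonal complement of $B\cH$. This complement consists of the polynomial rows of degree less than $d$ divided by
\[
 q(\la)=\prod_{j=1}^d(1-\bar\la_j\la).
\]

\begin{lemma}\label{darboux}
Let $f$ be holomorphic on $\DD$ and $c=[f]$. There is a unique smooth unitary loop $\Gamma$, holomorphic in $\la$, such that $\Gamma(1)=I$, $\det\Gamma=B$, and $K(\la,f(\la))\Gamma(\la)^{-1}$ is holomorphic on $\DD$. The space $V(c)$ has codimension $d$, and
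\begin{equation}\label{Gamma}
 \Gamma=\Gamma(c,\la)=I-(1-\la)\sum_{j=1}^de_j(1)^*e_j(\la),
\end{equation}
where $e_1,\dots,e_d$ is an orthonormal basis of $V(c)^\perp\subset\cA^N$. Moreover $\Gamma$ is real analytic on $\cA\times\overline\DD$.
\end{lemma}

\begin{proof}
Write $K_f(\la)=K(\la,f(\la))$. Choose a Hermitian projection $P_1$ of rank one with $K_f(\la_1)P_1=0$, and put $G_1=I-P_1+\beta_1P_1$. Then $K_fG_1^{-1}$ is holomorphic with determinant $B/\beta_1$. After $d$ such steps we obtain a loop $\Gamma=G_d\cdots G_1$ with the required properties. Each $G_j$ acts on $\cH$ as an isometry whose range has codimension one, so $\cH\Gamma$ has codimension $d$.

For any $\Gamma$ with these properties, $K_f\Gamma^{-1}$ has determinant $1$ and $B\Gamma^{-1}$ is holomorphic. Hence $\cH\Gamma\supset B\cH$ and $\cH\Gamma/B\cH=V(c)$. Comparing reproducing kernels in $\cH=\cH\Gamma\oplus V(c)^\perp$ gives
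\[
 \frac{I}{1-\bar\mu\la}=\frac{\Gamma(\mu)^*\Gamma(\la)}{1-\bar\mu\la}+\sum_{j=1}^de_j(\mu)^*e_j(\la).
\]
Letting $\mu\to1$ proves (\ref{Gamma}) and uniqueness.

Finally, $V(c)$ is the image of a linear map of constant rank which is holomorphic in $c$. So $c\mapsto V(c)$ is a holomorphic map into a Grassmannian, and the right side of (\ref{Gamma}) is real analytic on that Grassmannian.
\end{proof}

We call $K$ \emph{rational} if the curve $V(c)$, for constant $c\in\C$, extends holomorphically to $c=\infty$. This holds when $K$ is polynomial in $\eta$, because the ratios of the Pl\"ucker coordinates of $V(c)$ are then rational.

\begin{lemma}\label{family}
For any Darboux data $K$, the function
\begin{equation}\label{psi}
 \psi^\ep(p,\la)=\Gamma\big([\eta(p,\cdot)],\la\big)
\end{equation}
is a wave function of a soliton $(A^\ep,\Phi^\ep)$ of degree $d$ on $\cM_\ep$. These fields are real analytic in $(\ep,p)\in\R^4$. For $\ep=1/\rho$ they form a localized soliton on $\AdS_\rho$. If $K$ is rational, then for each $t_0$ there are $C,\ep_0>0$ such that
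\begin{equation}\label{uniform}
 |\Phi^0|\le\frac{C}{1+r^2},\qquad |\Phi^\ep-\Phi^0|\le\frac{C|\ep|}{1+r^2}
 \qquad(z\in\C,\ |t|\le t_0,\ |\ep|\le\ep_0).
\end{equation}
The same estimates hold for the frame components $A_T$ and $A_Z$.
\end{lemma}

\begin{proof}
The matrix $E=K(\la,\eta)(\psi^\ep)^{-1}$ is holomorphic on $\DD$ and has determinant $1$. It is smooth in $p$ by Cauchy's formula. Since $L_jK(\la,\eta)=0$,
\[
 -(L_j\psi^\ep)(\psi^\ep)^{-1}=E^{-1}L_jE .
\]
The right side is holomorphic on $\DD$, and the left side is smooth up to $S^1$. Thus Lemma~\ref{dress} applies. Analyticity and periodicity follow from (\ref{eta}), (\ref{read}) and Lemma~\ref{darboux}.

Fix $\kappa<1$ with $|\la_j|<\kappa$ for all $j$. By Cauchy's estimates, $|[f]|\le C\sup_{|\la|\le\kappa}|f|$. Let $Y$ denote any of $T,Z,\bar Z$. For $\ep=1/\rho$ we have $|\eta|=\rho|w-\la|\le2\rho$, so $[\eta]$ stays in a compact set. By (\ref{deta}), $Y[\eta]=O(R^{-2})$. Hence $Y\psi^\ep=O(R^{-2})$ on $S^1$, and (\ref{read}) shows that the soliton is localized.

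Now let $K$ be rational. We first show that
\begin{equation}\label{infty}
 \Gamma(c,\la)=\Gamma_\infty(c^{-1},\la)
\end{equation}
for invertible $c\in\cA$ with $c^{-1}$ small, where $\Gamma_\infty$ is real analytic near $\{0\}\times\overline\DD$. Choose a basis $v_i(\la,\xi)$ of $V(1/\xi)$ which is polynomial in $\la$ and holomorphic in $\xi\in\C$ near $0$. Since the rank is constant, near any large $\eta_0$ there are holomorphic rows $b_i(\la,\eta)$ such that
\[
 v_i(\la,1/\eta)-b_i(\la,\eta)K(\la,\eta)
\]
is divisible by $B(\la)$. For $c=[f]$, substitute $\eta=f(\la)$ near each $\la_j$, with $\eta_0=f(\la_j)$. Membership in $V(c)$ can be checked at each $\la_j$ separately, so the classes of $v_i(\la,1/f(\la))$ belong to $V(c)$. They depend holomorphically on $c^{-1}$ and are independent at $c^{-1}=0$. Hence they are a basis of $V(c)$ for small $c^{-1}$, and (\ref{infty}) follows from (\ref{Gamma}).

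For $r\le r_0$, (\ref{uniform}) follows from analyticity. Let $r\ge r_0$, $|t|\le t_0$, $|\la|\le\kappa$ and $|\ep|\le\ep_0$, with $r_0$ large and $\ep_0$ small. By (\ref{eta}),
\[
 |n|\ge(1-\kappa^2)r-2t_0(1+|\ep|r)\ge r/C,\qquad
 |m-1|+\big|n-n|_{\ep=0}\big|\le C|\ep|r .
\]
Thus $\xi=1/\eta=m/n$ is $O(r^{-1}+|\ep|)$, and it differs from its value at $\ep=0$ by $O(|\ep|)$. By (\ref{deta}),
\[
 (T\xi,\ Z\xi,\ \bar Z\xi)=-n^{-2}(2i\la,\ 1,\ -\la^2).
\]
This is $O(r^{-2})$, and it differs from its value at $\ep=0$ by $O(|\ep|r^{-2})$. Inserting $\psi^\ep=\Gamma_\infty([\xi],\la)$ in (\ref{read}) gives all the estimates.
\end{proof}

Every Minkowski soliton arises from this construction.

\begin{theorem}\label{th1}
Let $(A,\Phi)$ be a soliton of degree $d$ on $\cM_0$. After a gauge transformation it equals $(A^0,\Phi^0)$ for some Darboux data $K$. Consequently it is the limit of localized solitons on $\AdS_\rho$ with the same degree and spectral parameters. The family is real analytic in $1/\rho$, and the error is $O(\rho^{-1})$ in $C^\infty_\loc$. If $K$ is rational, (\ref{uniform}) holds.
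\end{theorem}

\begin{proof}
Let $\psi$ be a unitary wave function as in (\ref{blaschke}), and choose the gauge with $\psi(p,1)=I$. Let $\Psi$ be the regular wave function of Lemma~\ref{regular}, and put $K=\Psi^{-1}\psi$. On $\R^3\times\DD$ it is annihilated by $L_1$, $L_2$ and $\partial_{\bar\la}$. So $dK$ is a linear combination of $d\la$ and $d\eta$.

For $|\la|<1$ the real linear map $z\mapsto z-\la^2\bar z$ is invertible. Hence $(t,\la,\eta)\in\R\times\DD\times\C$ are global coordinates on $\R^3\times\DD$. In these coordinates $K$ is independent of $t$ and holomorphic in $(\la,\eta)$, and $\det K=B$. Since $K\psi^{-1}=\Psi^{-1}$ is holomorphic in $\la$, the uniqueness in Lemma~\ref{darboux} gives $\psi=\psi^0$. The rest is Lemma~\ref{family}.
\end{proof}

The converse needs only weak convergence, and the spectral parameters may approach $S^1$.

\begin{theorem}\label{th2}
Let $\ep_k\to0$, and let $(A_k,\Phi_k)$ be solitons of degree at most $d$ on $\cM_{\ep_k}$. Suppose they converge weakly in $L^2_\loc(\R^3)$ to a smooth pair $(A,\Phi)$. Then $(A,\Phi)$ is a soliton of degree at most $d$ on $\cM_0$.
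\end{theorem}

\begin{proof}
Let $\psi_k$ be the unitary wave functions, with corresponding functions $B_k$ and $q_k$. On $S^1$,
\[
 Q_k\equiv q_k\psi_k=q_kB_k\,(\operatorname{adj}\psi_k)^*,
\]
and $q_kB_k$ is a polynomial of degree at most $d$. Comparing Fourier coefficients shows that $Q_k$ is a polynomial in $\la$ of degree at most $d$.

Fix $\la\in\DD$. If a real covector $\sigma$ annihilates $L_1$ and $L_2$, then $|\sigma(T)|=2|\la||\sigma(Z)|$ and $2|\sigma(Z)|=|\la||\sigma(T)|$, so $\sigma=0$. Thus $(L_1,L_2)$ is an overdetermined elliptic system. For balls $U'\Subset U$, G\aa rding's inequality gives
\[
 \|f\|_{W^{1,2}(U')}\le C\big(\|L_1f\|_{L^2(U)}+\|L_2f\|_{L^2(U)}+\|f\|_{L^2(U)}\big),
\]
uniformly for $|\ep|\le1$. The operator norm of $\psi_k$ is at most $1$ by the maximum principle, and $(A_k,\Phi_k)$ is bounded in $L^2_\loc$. By (\ref{lax}), $\psi_k(\cdot,\la)$ is bounded in $W^{1,2}_\loc$.

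Apply this at $d+1$ values of $\la$ and interpolate. Along a subsequence, the coefficients of $Q_k$ converge in $L^2_\loc$ and almost everywhere to those of a polynomial $Q$. We may also assume $q_k\to q$, where $q$ has no zeros in $\DD$. Products of weakly and strongly convergent sequences in $L^2_\loc$ converge as distributions. So $Q$ is a weak solution of (\ref{lax}) for $(A,\Phi)$ and $\ep=0$. By elliptic regularity for $|\la|<1$ its coefficients are smooth. Moreover $Q^*Q=|q|^2I$ on $S^1$.

If $q$ vanishes at a point of $S^1$, then $Q$ vanishes there for all $p$, and we cancel the common linear factor. After finitely many cancellations, $\psi=Q/q$ is smooth, holomorphic near $\overline\DD$, and unitary on $S^1$. It solves (\ref{lax}), so (\ref{bog}) holds. Its determinant is a finite Blaschke product which equals $\lim B_k$ on $\DD$. It is therefore independent of $p$, and it has at most $d$ zeros by Hurwitz's theorem. Since $\det\psi$ can be normalized at $\la=1$ by a constant scalar factor, (\ref{blaschke}) holds.
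\end{proof}

\section{Limits with unbounded degree}\label{sec5}

\begin{theorem}\label{th3}
Let $(A,\Phi)$ be any smooth solution on $\cM_0$. For each $\rho\ge1$ there is a localized soliton $(A_\rho,\Phi_\rho)$ on $\AdS_\rho$, with polynomial Darboux data and all spectral parameters equal to $0$, such that
\begin{equation}\label{rate}
 \|A_\rho-A\|_{C^k(\Omega)}+\|\Phi_\rho-\Phi\|_{C^k(\Omega)}=O(\rho^{-2})\qquad(\rho\to+\infty)
\end{equation}
for every $k$ and every compact $\Omega\subset\R^3$. If $F\not\equiv0$, no sequence of solutions on $\cM_{1/\rho}$ with $\rho\to+\infty$ converges to $(A,\Phi)$ with error $o(\rho^{-2})$ in $C^1_\loc$.
\end{theorem}

\begin{proof}
\emph{Step 1: deformation of the solution.} Take $h$ from Lemma~\ref{regular}. For $\la\in S^1$ define
\begin{equation}\label{smu}
 s_\ep=t+\frac1\ep\arg\Big(1+\frac{\ep z\bar\la}{a}\Big),\qquad
 \mu_\ep=\la e^{i\ep s_\ep},\qquad H_\ep=h(\mu_\ep,s_\ep),
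\end{equation}
with the principal argument. Since $|\ep z|<|a|$, these functions are smooth in $(\ep,p,\la)$, and $s_0=t+\im(z\bar\la)$. Writing $w_\ep$ for $w$, we have
\begin{equation}\label{ws}
 w_\ep=\la e^{2i\ep s_\ep}.
\end{equation}
Hence $L_js_\ep=0$ and $L_jH_\ep=0$. Lemmas~\ref{factor} and \ref{dress} give a factorization $H_\ep=\Psi_\ep^*\Psi_\ep$ and a solution $\cS_\ep$ on $\cM_\ep$ with wave function $\Psi_\ep$. Both are smooth in $(\ep,p)$. By (\ref{h}), after a gauge transformation independent of $\ep$ we have $\cS_0=(A,\Phi)$.

\emph{Step 2: removal of the first order term.} We show that $\cS_{-\ep}$ is gauge equivalent to $\cS_\ep$. This is the reason for taking $\mu_\ep$ midway between $\la$ and $w_\ep$.

By (\ref{eta}), $w_{-\ep}(p,\cdot)$ is the inverse of $w_\ep(p,\cdot)$. Then (\ref{ws}) gives $s_{-\ep}(p,w_\ep)=s_\ep(p,\la)$, since both sides are continuous in $p$ and vanish at $p=0$. It follows that $\mu_{-\ep}(p,w_\ep)=\mu_\ep(p,\la)$ and $H_{-\ep}(p,w_\ep)=H_\ep(p,\la)$. As $w_\ep(p,\cdot)$ is an automorphism of the disc, the uniqueness in Lemma~\ref{factor} gives
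\begin{equation}\label{swap}
 \Psi_{-\ep}\big(p,w_\ep(p,\la)\big)=u_\ep(p)\,\Psi_\ep(p,\la),
\end{equation}
where $u_\ep(p)\in SU(N)$ is smooth in $(\ep,p)$ and $u_0=I$.

Next we compare the Lax pairs for $\ep$ and $-\ep$. For $\la\in S^1$ the real vectors
\[
 Y_0=\tfrac12(L_1+\bar\la L_2)=T-i\la Z+i\bar\la\bar Z,\qquad
 Y_1=\tfrac1{2i}(\bar\la L_2-L_1)=\la Z+\bar\la\bar Z
\]
span the plane $\Pi=\ker d_p\eta$. They are orthogonal, $Y_0$ is null, and $Y_1$ has length one. The Lax pair is equivalent to
\[
 D_Y\psi=\nu(Y)\Phi\psi\qquad(Y\in\Pi),
\]
where $\nu$ is the linear form on $\Pi$ with $\nu(Y_0)=0$ and $\nu(Y_1)=1$. Note that $\nu^2=g_\ep|_\Pi$.

Differentiating $w_{-\ep}(p,w_\ep(p,\la))=\la$ in $p$ shows that the plane for $(-\ep,p,w_\ep)$ equals the plane for $(\ep,p,\la)$. Since $g_{-\ep}=g_\ep$, the two forms $\nu$ agree up to sign. They agree at $\ep=0$, hence for all $\ep$ by continuity. Also $Yw_\ep=0$ for $Y\in\Pi$. Therefore the left side of (\ref{swap}) solves the Lax pair with parameter $\ep$ and fields $\cS_{-\ep}$. A wave function determines its fields, so
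\[
 \cS_{-\ep}=u_\ep\cdot\cS_\ep ,
\]
where the dot denotes the gauge action.

Let $\gamma=\partial_\ep u_\ep|_{\ep=0}$ and $\dot\cS=\partial_\ep\cS_\ep|_{\ep=0}$. Differentiating the last equation gives $2\dot\cS+(-D\gamma,[\gamma,\Phi])=0$. This says that
\[
 \widetilde\cS_\ep=\exp(\ep\gamma/2)\cdot\cS_\ep
\]
has zero derivative at $\ep=0$. By Taylor's formula,
\begin{equation}\label{taylor}
 \widetilde\cS_\ep=(A,\Phi)+O(\ep^2)\quad\text{in }C^\infty_\loc .
\end{equation}

\emph{Step 3: replacement by solitons.} Fix $\ep=1/\rho$. Let $\chi$ be a smooth real function, equal to $1$ on $[-1,1]$ and supported in $(-3/2,3/2)$. Define a smooth positive matrix of determinant $1$ on the torus $|\la|=|w|=1$ by
\[
 \hat h(\la,\la e^{2i\alpha})=h(\la e^{i\alpha},\rho\alpha)^{\chi(\alpha)},\qquad|\alpha|\le\pi/2 .
\]
On $\Omega_\rho=\{|t|\le\rho/2,\ r\le\rho/2\}$ we have $|\ep s_\ep|\le\ep|t|+\arctan(\ep r)<1$. Hence
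\begin{equation}\label{agree}
 \hat h\big(\la,w_\ep(p,\la)\big)=H_\ep(p,\la),\qquad p\in\Omega_\rho .
\end{equation}

Now apply Lemma~\ref{factor} with $w$ as the loop variable and $\la$ as the parameter. This gives $\hat h=M^*M$ with $M\in SL(N,\cR)$, where $\cR$ is the algebra of smooth functions on the torus which are holomorphic in $w$. Factoring $\hat h^\tau$, $0\le\tau\le1$, joins $M$ to $I$. Fourier series show that $\C[\la,\la^{-1},w]$ is $C^\infty$-dense in $\cR$. By Lemma~\ref{elem} there are
\[
 M_j\in SL\big(N,\C[\la,\la^{-1},w]\big),\qquad M_j\to M\ \text{ in }C^\infty .
\]

Substitute $w=w_\ep(p,\la)$ and factor again, this time in $\la$:
\[
 M_j^*M_j=\Theta_j^*\Theta_j .
\]
Then $\Theta_j$ is a regular wave function of a solution on $\AdS_\rho$. We claim that this solution is a soliton. Choose $l$ so large that
\[
 K_j(\la,\eta)=\la^lM_j(\la,\la+\ep\eta)^{-1}
\]
is a polynomial. This is possible because $\det M_j=1$. Since $L_1K_j=L_2K_j=0$, the product $\psi_j=\Theta_jK_j$ is another wave function of the same solution. It is holomorphic in $\la$, it is unitary on $S^1$, and $\det\psi_j=\la^{lN}$. This proves the claim. By the uniqueness in Lemma~\ref{darboux}, $\psi_j(p,1)^{-1}\psi_j$ is the function (\ref{psi}) for the data $K_j$. So the soliton is localized, by Lemma~\ref{family}.

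By (\ref{agree}) and the continuity in Lemma~\ref{factor}, these solitons converge in $C^\infty(\Omega_\rho)$, as $j\to\infty$, to a gauge transform of $\widetilde\cS_\ep$. The gauge transformation is defined on all of $\R^3$. We undo it on $\Omega_\rho$ by means of (\ref{periodic}). Finally, choose $j=j(\rho)$ so that the resulting soliton $(A_\rho,\Phi_\rho)$ is within $\rho^{-3}$ of $\widetilde\cS_\ep$ in $C^{\lfloor\rho\rfloor}(\Omega_\rho)$. Together with (\ref{taylor}) this proves (\ref{rate}).

\emph{Step 4: optimality.} In the orthonormal frame $R^{-1}\partial_t$, $R\partial_r$, $r^{-1}\partial_\varphi$, two of the components of $D\Phi=*F$ are
\[
 rD_t\Phi=(1+\ep^2r^2)F_{r\varphi},\qquad (1+\ep^2r^2)\,rD_r\Phi=F_{t\varphi}.
\]
Suppose the error is $o(\ep^2)$ in $C^1_\loc$. Subtract the equations for $\ep=0$ and divide by $\ep^2$. In the limit we get $F_{r\varphi}=0$ and $D_r\Phi=0$ for $r>0$. So on each plane $t=\mathrm{const}$ the connection is flat. In a gauge with $A_x=A_y=0$ on that plane, $\Phi$ is constant along rays from the origin, hence constant. Thus $D_x\Phi=D_y\Phi=0$ and $F_{xy}=0$, and (\ref{bog0}) gives $F=0$.
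\end{proof}

The argument of Step 3 also works for $\ep=0$.

\begin{corollary}\label{cor}
Every smooth solution on $\cM_0$ is a $C^\infty_\loc$ limit of solitons on $\cM_0$ whose spectral parameters are all $0$ and which satisfy $|\Phi|=O(r^{-2})$ on bounded time intervals.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{elem} to $\cR=C^\infty(S^1\times[-2k,2k])$ and $M=h^{1/2}$, with the path $h^{\tau/2}$. It gives $M_j\in SL(N,\C[\la,\la^{-1},s])$ converging to $M$ in $C^\infty$. Put $s=\eta/(2i\la)$. For large $l$, $K_j=\la^lM_j^{-1}$ is a polynomial in $\la$ and $\eta$. As in Step 3, the corresponding solitons converge to the given solution on $\{|t|\le k,\ r\le k\}$ in a suitable gauge. They decay by (\ref{uniform}). A diagonal sequence in $k$ and $j$ completes the proof.
\end{proof}

\begin{remark}
The convergence in Theorem~\ref{th3} is local, and the proof gives no upper bound for the degree in terms of $\rho$. Theorems~\ref{th1} and \ref{th2} do not treat the non-constant spectral parameters of \cite{Z1,Z2}.
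\end{remark}

\section{Examples in SU(2) case}\label{sec6}

\begin{example}[Single solitons]
Let $\sigma=\sigma_2/\sigma_1$, where $\sigma_1,\sigma_2$ are entire functions without common zeros. Complete the column $(\sigma_1,\sigma_2)^{\mathsf T}$ to an entire matrix $W$ of determinant $1$, and take $K=\diag(\la,1)W(\eta)^{-1}$. Then $\psi^\ep=I-P+\la P$, where $P$ is the Hermitian projection onto this column evaluated at
\[
 \tau=\eta|_{\la=0}=\frac{z\,e^{it/\rho}}{\sqrt{1+r^2/\rho^2}} .
\]
We have $P_\tau=(I-P)P_\tau P$. By (\ref{deta}) and (\ref{read}), $\Phi^\ep=a^{-2}P_\tau^*-\bar a^{-2}P_\tau$, and so
\[
 -\tr(\Phi^\ep)^2=\frac{2\,|\sigma'(\tau)|^2}{(1+r^2/\rho^2)^2\,(1+|\sigma(\tau)|^2)^2}.
\]
The profile rotates rigidly with angular speed $1/\rho$ and tends to a static soliton. In \cite{Z2} the variable $\tau$ ranges over a half-plane, and the solution with $\sigma(\tau)=\sin(\tau/20)$ is not localized for any $\rho$. Here $\tau$ ranges over the disc $|\tau|<\rho$, and the same function $\sigma$ gives a localized soliton for every finite $\rho$.
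\end{example}

\begin{example}[The order $\rho^{-1}$ in Theorem~\ref{th1} is sharp]
Take $\sigma(\tau)=\tau^2-1$. The Minkowski soliton has
\[
 f\equiv-\tr\Phi^2=\frac{8|z|^2}{(1+|z^2-1|^2)^2}.
\]
We show that solitons of degree at most one on $\cM_\ep$ cannot converge to it with error $o(\ep)$ in $C^1_\loc$ as $\ep\to0^+$.

A soliton of degree zero has $\Phi=0$. One of degree one has, in a suitable gauge, $\psi=I-P+\beta_1P$. The absence of a pole in $(L_j\psi)\psi^{-1}$ gives $(L_jP)P=0$ at $\la=\la_1$. So the image of $P$ is locally a holomorphic function of $\tau=\eta|_{\la=\la_1}$. By (\ref{deta}) and (\ref{read}), the Higgs field is $cm^{-2}P_\tau$ minus its adjoint, where $m$ is taken at $\la_1$ and $c$ depends only on $\la_1$. Since
\[
 |m|^{-2}=\frac{1-|\la_1+\ep\tau|^2}{1-|\la_1|^2},
\]
the norm of the Higgs field is locally a function of $\tau$. Its square is therefore annihilated by the real vector field
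\[
 (L_1+\bar\la_1L_2)|_{\la=\la_1}=(1+|\la_1|^2)T-2i\la_1Z+2i\bar\la_1\bar Z .
\]
An error $o(\ep)$ would then give
\[
 -\ep(1+|\la_1|^2)\,\partial_\varphi f-2i\la_1a\,\partial_zf+2i\bar\la_1\bar a\,\partial_{\bar z}f=o(\ep),
\]
where $\la_1$ may depend on $\ep$. Divide by $\ep+|\la_1|$ and pass to a subsequence. In the limit $f$ is annihilated by a nonzero Killing field of the plane. The only zero of $f$ is $z=0$, so this field is a rotation about $0$. But $f(1)\ne f(i)$, a contradiction.

Thus, even for this single soliton, the order $\rho^{-2}$ of Theorem~\ref{th3} requires a higher degree.
\end{example}

\begin{example}[A limit which is not a soliton]
Let $f\not\equiv0$ be a real smooth function of compact support, and put
\[
 \Phi=f(t+y)\diag(i,-i),\qquad A=-\Phi\,dx .
\]
This plane wave solves (\ref{bog0}). The function $-\tr\Phi^2=2f(t+y)^2$ is not real analytic, so by Theorem~\ref{th1} the wave is not a soliton. By Theorem~\ref{th3} it is nevertheless the limit of localized solitons on $\AdS_\rho$, with error $O(\rho^{-2})$. By Theorem~\ref{th2} their degrees tend to infinity.
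\end{example}

\end{document}
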